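\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\OO}{\mathrm O(3)}
\newcommand{\SO}{\mathrm{SO}(3)}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sym}{Sym}

\title[Isotropic helicoids of every order]
{Isotropic Helicoids of Every Order in Stokes Flow}
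\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the resistance of a rigid particle to polynomial Stokes flows of degree at most \(k\).
Kelvin's isotropic helicoid is a chiral body that owes its isotropic resistance to polyhedral symmetry, and no finite symmetry group enforces isotropy once \(k\geq2\).
We prove that, for every \(k\), the resistance forms of bodies diffeomorphic to a ball fill an open neighborhood of an \(\OO\)-invariant form.
The bodies have real-analytic boundaries, have no Euclidean symmetry, and lie between two concentric spheres whose radii have ratio arbitrarily close to one.
It follows that exactly isotropic bodies with nonzero translation--rotation coupling exist at every order.
More generally, the anisotropic and chiral part of the resistance can be prescribed arbitrarily, so every algebraically possible hydrodynamic symmetry group belongs to an actual particle.
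Finally, in an arbitrary ambient Stokes flow, the orientation of such a helicoid of size \(\ell\) affects the disturbance only at order \(\ell^{k+2}\), whereas its handedness appears at order \(\ell^2\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(K\subset\R^3\) be the region occupied by a rigid particle held at rest in a fluid of unit viscosity.
Throughout, a \emph{body} is the image of the closed unit ball \(B\) under a smooth embedding.
Given an ambient Stokes flow \(V\), the total velocity \(v\) and pressure \(p\) satisfy
\begin{equation}\label{eq:stokes}
 \left\{
 \begin{array}{@{}l@{\qquad}l@{}}
  \Delta v=\nabla p,\quad \dive v=0&\text{in }\R^3\setminus K,\\
  v=0&\text{on }\partial K,\\
  (v-V)(x)=O(|x|^{-1})&\text{as }|x|\to\infty.
 \end{array}
 \right.
\end{equation}
Let \(n\) be the unit normal pointing into the fluid.
Testing the traction against a second Stokes flow \(V'\) defines the \emph{resistance form}
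\begin{equation}\label{eq:traction-form}
 R_K(V,V')=\int_{\partial K}V'\cdot(\nabla v+\nabla v^{\mathsf T}-pI)n\,\mathrm dS,
\end{equation}
which is symmetric by Lorentz reciprocity.
On rigid motions it is the classical \(6\times6\) resistance matrix, and on affine flows it is the grand resistance matrix of suspension mechanics \cite{BrennerII,HappelBrenner,Hinch}.
Its restriction \(R_K^{(k)}\) to polynomial flows of degree at most \(k\) contains the Fax\'en laws and the induced force multipoles through that degree \cite{BrennerIV,Moreau}.

The resistance of a body can be more symmetric than its shape.
In 1871, working with an ideal fluid, Kelvin proposed the \emph{isotropic helicoid}, a body that responds in the same way in all orientations and nevertheless couples translation to rotation \cite{Kelvin}.
His design is a sphere carrying twelve inclined vanes, and Larmor gave further polyhedral designs \cite{Larmor}.
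The same symmetry argument applies to the Stokes resistance matrix \cite{BrennerII,HappelBrenner}.
We ask whether Kelvin's construction problem has a solution at every order: given \(k\), is there a body for which the whole form \(R_K^{(k)}\) is rotation invariant and the translation--rotation coupling is nonzero?
Earlier work on the design of resistance tensors relies on point-group symmetry, on the analysis of particular particles, or on shape optimization.

The first approach derives the form of the resistance from the symmetry group of the shape \cite{BrennerII,Fries,Ishimoto}.
Moreau \cite{Moreau} recently classified the resulting hydrodynamic symmetries at every level of the hierarchy.
He shows that tetrahedral, octahedral, and icosahedral symmetry become distinguishable from isotropy one after another, the last of them in quadratic flow.
Thus point-group symmetry gives no isotropic helicoid for \(k\geq2\).
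The classification also contains groups, \(\SO\) among them, that are not the symmetry group of any shape.
Representation theory determines the invariant tensors of such a group, but it does not decide whether a particle has one of them as its resistance.

The second approach examines explicit particles.
Collins et al.\ \cite{Collins} fabricated Kelvin's design and detected no coupling.
They explained that the coupling arises only from hydrodynamic interactions between the vanes and is therefore weak.
Small couplings have also been computed for related models \cite{Duraes}.
These studies concern the \(6\times6\) matrix.

The third approach uses shape derivatives to optimize individual resistance coefficients numerically \cite{MIP}.
It does not provide exact solutions of the many simultaneous equations that express isotropy.

To our knowledge, no isotropic helicoid has been constructed for any \(k\geq2\).
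In conductivity problems, finite sets of multipole coefficients have been canceled exactly by perturbing a radial structure and inverting the derivative with respect to geometric controls \cite{DLT,KLS}.
Here that derivative is not surjective.
Small obstacles placed around a sphere move the resistance, to first order, in only \(O(k^3)\) directions, while \(R_K^{(k)}\) has about \(\frac92k^4\) entries.
The isotropic coupling is always among the missing directions; see Remark~\ref{rem:degenerate}.
These directions must be reached through interactions, which are quadratic in the controls and might have a fixed sign.

We control the interactions by two observations.
The singularity of the Stokeslet forces every scalar component of the pair interaction to be a quadratic form of infinite rank.
Averaging over \(\OO\) then shows that every component with zero rotational mean takes both signs on every subspace of finite codimension.
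Together they yield a cloud of small ellipsoids whose leading-order resistance is invariant and depends submersively on the controls.

The paper establishes the following results.

\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*,itemsep=0.6em]
\item
\emph{Exact realization near an invariant form.}
For every \(k\), the set of forms \(R_K^{(k)}\) has an \(\OO\)-invariant interior point.
The realizing bodies are real analytic, have no Euclidean symmetry, and are arbitrarily close to a ball in the Hausdorff distance.

\item
\emph{All symmetry classes, including isotropic helicoids.}
Modulo \(\OO\)-invariant forms, every symmetric form is the resistance of a body.
Hence every stabilizer group occurs at every order, and there are isotropic helicoids of every order and either handedness.

\item
\emph{Arbitrary ambient flows.}
Rotating a helicoid of order \(k\) and size \(\ell\) changes its disturbance field by \(O(\ell^{k+2})\).
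No single body is an isotropic helicoid of all orders, so the dependence on \(k\) cannot be removed.
\end{enumerate}

The construction produces nonconvex bodies and gives no useful lower bound for the coupling relative to their size.
We do not know whether convex isotropic helicoids exist at every order.

\subsection*{Organization of the paper}

Section~\ref{sec:formulation} sets up the variational description of the resistance and the action of \(\OO\).
Section~\ref{sec:main} states the results.
Section~\ref{sec:model} solves the leading-order design problem, and Section~\ref{sec:realization} converts its solution into actual bodies.
Section~\ref{sec:ambient} treats general ambient flows.

\section{Problem formulation, variational resistance, and rotational covariance}
\label{sec:formulation}

We first express the resistance through orthogonal projections, as in \cite{HoferVelazquez,Luke}.
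This extends it to the disconnected and nonsmooth sets used in the construction.

\subsection{The resistance form of a compact set}

Let
\[
 D=\{u\in L^6(\R^3;\R^3):\nabla u\in L^2,\ \dive u=0\},
 \qquad
 \langle u,w\rangle=\int_{\R^3}\nabla u:\nabla w\,\mathrm dx.
\]
For a compact set \(K\), let \(D_K\) be the closure in \(D\) of the smooth solenoidal fields with compact support in \(\R^3\setminus K\).
By a solenoidal cutoff at infinity and mollification, \(D_K\) contains every field of \(D\) that vanishes near \(K\).
Put \(N_K=D_K^\perp\), and let \(P_K\) be the orthogonal projection onto \(N_K\).
By de Rham's theorem, \(N_K\) consists of the fields in \(D\) that solve the Stokes equations outside \(K\).
They are biharmonic, hence real analytic, there.

If a field \(V\) agrees near \(K\) with some \(\widetilde V\in D\), then \(P_KV:=P_K\widetilde V\) does not depend on \(\widetilde V\).
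For two such fields we set
\begin{equation}\label{eq:variational-form}
 R_K(V,V')=\langle P_KV,P_KV'\rangle .
\end{equation}
Suppose that \(K\subset B'\Subset B''\) for two concentric balls and that \(V\) is smooth and solenoidal in \(B''\).
Cutting off a vector potential of \(V\) provides \(\widetilde V\) and gives
\begin{equation}\label{eq:local-bound}
 \|P_KV\|\leq C(B',B'')\|V\|_{C^2(B'')}.
\end{equation}

If \(K\) is a finite union of disjoint bodies, the density theorem for solenoidal fields in exterior Lipschitz domains \cite[Section~III.5]{Galdi} states that
\begin{equation}\label{eq:density}
 D_K=\{u\in D:u=0\text{ a.e. in }K\}.
\end{equation}
In that case \(P_KV=V\) in \(K\), and \(v=V-P_KV\) solves \eqref{eq:stokes}.
On \(D\) one has \(\langle u,w\rangle=2\int e(u):e(w)\,\mathrm dx\), where \(e\) is the symmetric gradient.
Green's formula inside and outside \(K\) therefore identifies \eqref{eq:variational-form} with \eqref{eq:traction-form} for Stokes flows \(V,V'\).

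Denote the Stokeslet by
\[
 G(x)=\frac1{8\pi}\left(\frac I{|x|}+\frac{x\otimes x}{|x|^3}\right),
 \qquad
 G_xc=G(\cdot-x)c=-\frac1{8\pi}\curl\curl(|\cdot-x|c).
\]
For \(x\notin K\), replace \(|\cdot-x|\) by a smooth function \(f\) that equals it outside a small closed ball about \(x\) disjoint from \(K\).
This gives a field in \(D\) that agrees with \(G_xc\) near \(K\).
Its inner product with \(u\in N_K\) is \(-(8\pi)^{-1}\int c\cdot u\,\Delta^2f\).
Since \(\Delta^2|\cdot-x|=-8\pi\delta_x\) and \(u\) is biharmonic near that ball, we obtain
\begin{equation}\label{eq:reproducing}
 c\cdot u(x)=\langle u,P_KG_xc\rangle
 \qquad(u\in N_K,\ x\notin K,\ c\in\R^3).
\end{equation}
Define the matrix \(T_K(x,y)\), for \(x,y\notin K\), by
\begin{equation}\label{eq:T}
 c\cdot T_K(x,y)c'=R_K(G_xc,G_yc')=c\cdot(P_KG_yc')(x).
\end{equation}
It is jointly continuous, is real analytic in each variable, and satisfies \(T_K(y,x)=T_K(x,y)^{\mathsf T}\).

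The following standard properties will allow us to join and smooth a collection of particles.

\begin{lemma}\label{lem:stability}
Let \(K\) be compact and let \(V\) be smooth and solenoidal in \(\R^3\).
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item If compact sets \(K_j\) decrease to \(K\), then \(R_{K_j}(V,V)\) decreases to \(R_K(V,V)\).
\item If \(\Gamma\) is compact and \(\Gamma\setminus K\) is a smooth one-dimensional submanifold without boundary, then \(P_{K\cup\Gamma}=P_K\).
\item The number \(R_{\Phi(K)}(V,V)\) is continuous, in the \(C^2\) topology, on the smooth diffeomorphisms \(\Phi\) of \(\R^3\) that equal the identity outside a fixed ball.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the spaces \(D_{K_j}\) increase and their union is dense in \(D_K\).

For (b), let \(u\in N_{K\cup\Gamma}\) have pressure \(p\).
Straighten \(\Gamma\) near a point of \(\Gamma\setminus K\).
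A neighborhood of that point with \(\Gamma\) removed is then a union of four Lipschitz domains, the images of half-balls.
A distribution on a bounded Lipschitz domain whose gradient is in \(H^{-1}\) belongs to \(L^2\) \cite{AmroucheGirault}.
As \(\nabla p=\Delta u\), it follows that \(p\in L^2_{\rm loc}(\R^3\setminus K)\).
Thus \(\Delta u-\nabla p\) lies in \(H^{-1}_{\rm loc}(\R^3\setminus K)\) and is supported on a smooth curve.
Such a curve has zero capacity, so this distribution vanishes and \(u\in N_K\).

For (c), it suffices to consider \(\Phi_j\to\operatorname{Id}\).
The Piola transform
\[
 \mathcal P_ju=\bigl((\det D\Phi_j)^{-1}D\Phi_j\,u\bigr)\circ\Phi_j^{-1}
\]
maps \(D\) onto \(D\) and \(D_K\) onto \(D_{\Phi_j(K)}\).
By the Sobolev inequality, \(\|\mathcal P_ju\|=(1+o(1))\|u\|\) uniformly in \(u\).
Take \(\widetilde V\in D\) smooth, compactly supported, and equal to \(V\) on a large ball.
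Then \(\mathcal P_j^{-1}\widetilde V\to\widetilde V\) in \(D\), and
\[
 R_{\Phi_j(K)}(V,V)^{1/2}
 =(1+o(1))\dist(\mathcal P_j^{-1}\widetilde V,D_K)
 \longrightarrow R_K(V,V)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Polynomial flows and hydrodynamic symmetry}

Fix \(k\geq1\).
Let \(\mathcal J\) be the space of polynomial vector fields of degree at most \(k\) with \(\dive V=0\) and \(\curl\Delta V=0\).
It contains the homogeneous parts of its elements and the Taylor polynomial of degree \(k\) of any Stokes flow.
Let \(\cS\) be the space of symmetric bilinear forms on \(\mathcal J\), so that \(R_K^{(k)}\in\cS\).
The group \(\OO\) acts by
\[
 (gV)(x)=gV(g^{-1}x),
 \qquad
 (gS)(V,V')=S(g^{-1}V,g^{-1}V').
\]
Fix an invariant inner product \(\lambda\cdot S\) on \(\cS\), and write \(\cS^{\rm inv}\) for the subspace of \(\OO\)-invariant forms.
Changes of variables give
\begin{equation}\label{eq:covariance}
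 R_{gK}^{(k)}=gR_K^{(k)},
 \qquad
 R_{\ell K}(V,V')=\ell R_K\bigl(V(\ell\,\cdot),V'(\ell\,\cdot)\bigr)
 \quad(\ell>0).
\end{equation}

\begin{definition}
The \emph{hydrodynamic symmetry group of order \(k\)} of a body \(K\) is the stabilizer of \(R_K^{(k)}\) in \(\OO\).
The body is an \emph{isotropic helicoid of order \(k\)} if this group is \(\SO\) and
\[
 R_K(c,\omega\times x)=\delta\,c\cdot\omega
 \quad(c,\omega\in\R^3)
 \qquad\text{with }\delta\neq0.
\]
\end{definition}

The coupling is carried by the form
\begin{equation}\label{eq:S0}
 S_0(V,V')=\tfrac12\bigl(V(0)\cdot\curl V'(0)+V'(0)\cdot\curl V(0)\bigr),
\end{equation}
which satisfies \(gS_0=(\det g)S_0\) and \(S_0(c,\omega\times x)=c\cdot\omega\).

\section{Main results}
\label{sec:main}

This section states the realization theorem and its consequences.
The order \(k\geq1\) is arbitrary throughout.

\subsection{Exact realization near an invariant form}

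\begin{theorem}\label{thm:main}
Let \(\varepsilon>0\).
There are \(R_*\in\cS^{\rm inv}\) and \(\rho_*>0\) such that every \(R\in\cS\) with \(|R-R_*|<\rho_*\) equals \(R_K^{(k)}\) for a body \(K\) with the following properties:
\begin{enumerate}[label=\textnormal{(\alph*)},leftmargin=*]
\item \(K\) is the image of \(B\) under a polynomial embedding;
\item no Euclidean isometry other than the identity preserves \(K\);
\item \(B\subset K\subset(1+\varepsilon)B\).
\end{enumerate}
\end{theorem}

In particular, the resistance coefficients of a general body satisfy no polynomial identity beyond Lorentz reciprocity, at any order.

\subsection{Symmetry classes and isotropic helicoids}

\begin{corollary}\label{cor:classes}
For every \(S\in\cS\) and \(\varepsilon>0\), there is a body \(K\) such that
\[
 R_K^{(k)}-S\in\cS^{\rm inv}.
\]
It satisfies \textnormal{(a)} and \textnormal{(b)}, and \(\ell B\subset K\subset(1+\varepsilon)\ell B\) for some \(\ell>0\).
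Consequently, a subgroup of \(\OO\) is the hydrodynamic symmetry group of order \(k\) of a body if and only if it is the stabilizer of an element of \(\cS\).
\end{corollary}

If the translation--rotation block of \(S\) is symmetric, so is that of \(R_K^{(k)}\).
The origin is then the center of reaction of \(K\) in the sense of \cite{BrennerII}.

\begin{corollary}\label{cor:helicoid}
For every sufficiently small \(\delta\neq0\), of either sign, there is a body \(K\) satisfying \textnormal{(a)--(c)} and
\begin{equation}\label{eq:helicoid}
 R_K^{(k)}=R_*+\delta S_0.
\end{equation}
This body is an isotropic helicoid of order \(k\).
\end{corollary}

Theorem~\ref{thm:main} and both corollaries are proved in Section~\ref{sec:realization}.

\subsection{Consequences for general ambient flows}

\begin{theorem}\label{thm:ambient}
Let \(K\) satisfy \eqref{eq:helicoid}, and let \(V\) be a Stokes flow near the origin.
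For \(g\in\OO\) and small \(\ell>0\), let \(u_{\ell,g}=-P_{\ell gK}V\) be the disturbance created by the body \(\ell gK\).
Then
\begin{equation}\label{eq:ambient}
 c\cdot(u_{\ell,g}-u_{\ell,I})(x)
 =(1-\det g)\,\delta\ell^2S_0(V,G_xc)+O(\ell^{k+2}),
\end{equation}
uniformly for \(g\in\OO\), unit vectors \(c\), and \(x\) in compact subsets of \(\R^3\setminus\{0\}\).
\end{theorem}

The restriction to finite order is necessary.
This follows from the standard singular-source argument of inverse obstacle problems \cite{Isakov,KirschKress}, which we include for completeness.

\begin{proposition}\label{prop:infinite}
If two bodies have the same resistance forms of all orders, they coincide.
In particular, no body is an isotropic helicoid of all orders.
\end{proposition}

These two statements are proved in Section~\ref{sec:ambient}.

\section{The leading-order design problem}
\label{sec:model}

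We introduce a quadratic map that describes a dilute cloud of ellipsoids around \(B\).
We then show that it takes an invariant value at a regular point.

\subsection{Single-particle and pair contributions}

For \(V,V'\in\mathcal J\), write \(v=V-P_BV\) and \(v'=V'-P_BV'\) for the flows past the unit sphere.
Put
\[
 U=\{1+\varepsilon/3<|x|<1+2\varepsilon/3\},
 \qquad
 \mathcal G(x,y)=G(x-y)-T_B(x,y).
\]
Let \(\Sym_3\) be the space of real symmetric \(3\times3\) matrices.
For continuous \(A,A':\overline U\to\Sym_3\), define \(L(A),Q(A,A')\in\cS\) through their quadratic forms
\begin{align}
 L(A)(V,V)&=\int_Uv\cdot Av\,\mathrm dx,
 \label{eq:L}\\
 Q(A,A')(V,V)&=\int_U\int_U(Av)(x)\cdot\mathcal G(x,y)(A'v)(y)\,\mathrm dx\,\mathrm dy.
 \label{eq:Q}
\end{align}
The bilinear map \(Q\) is symmetric.
The forms \(L(A)\) and \(-Q(A,A)\) are the first two terms in the response of a porous shell with Brinkman friction tensor \(A\); compare \cite{Allaire}.
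No homogenization theorem will be needed.

With \((gA)(x)=gA(g^{-1}x)g^{\mathsf T}\), the invariance of \(B\) and \(U\) gives
\begin{equation}\label{eq:equivariance}
 L(gA)=gL(A),\qquad Q(gA,gA')=gQ(A,A').
\end{equation}
The control space is \(X=C_c^\infty(U;\Sym_3)\).
Set
\[
 \cS_1=L(X),\qquad \cS_2=\cS_1^\perp,
\]
and let \(\pi_1,\pi_2\) be the orthogonal projections onto these spaces.
Both commute with \(\OO\).
Since \(\cS_1\) is finite dimensional, it is closed.
It therefore contains \(L(A)\) for every continuous \(A\), and all the point forms
\begin{equation}\label{eq:point-forms}
 (V,V')\longmapsto v(x)\cdot Av'(x),
 \qquad x\in U,\quad A\in\Sym_3.
\end{equation}
The leading-order design map is
\begin{equation}\label{eq:F}
 F:X\to\cS,\qquad
 F(H)=L(6\pi I+H)+\pi_2Q(6\pi I+H,6\pi I+H).
\end{equation}
By \eqref{eq:equivariance}, \(F(0)\in\cS^{\rm inv}\).

\begin{remark}\label{rem:degenerate}
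The space \(\cS_2\) is never trivial.
Indeed, \(S_0\cdot L(H)=\int_UM:H\,\mathrm dx\) for a symmetric matrix field \(M\) with \(gM=(\det g)M\).
Invariance under \(\SO\) forces \(M=\alpha(|x|)I+\beta(|x|)x\otimes x\), which is also invariant under \(-I\).
Hence \(M=0\) and \(S_0\in\cS_2\).
Moreover, by Lamb's solution for the sphere \cite{HappelBrenner}, the entries of \(v\otimes v'\) are combinations of terms \(|x|^jY_l(x/|x|)\), with integers \(|j|,l=O(k)\) and spherical harmonics \(Y_l\).
Thus \(\dim\cS_1=O(k^3)\), whereas \(\dim\mathcal J=3(k+1)^2-1\).
\end{remark}

\subsection{Infinite rank and absence of a sign obstruction}

For \(\lambda\in\cS\), put \(q_\lambda(H)=\lambda\cdot Q(H,H)\).

\begin{lemma}\label{lem:rank}
If \(\lambda\neq0\), then \(q_\lambda\) does not vanish identically on any subspace of finite codimension in \(X\).
\end{lemma}

\begin{proof}
Suppose that it does.
By polarization, the bilinear form \(\lambda\cdot Q\) then has finite rank on \(X\).

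Choose a basis \(V_i\) of \(\mathcal J\), and write \(\lambda\cdot S=\sum\lambda_{ij}S(V_i,V_j)\) with \((\lambda_{ij})\) symmetric and nonzero.
The flows \(v_i\) are analytic in \(\R^3\setminus B\), and \(v_i-V_i\) decays at infinity.
They are therefore linearly independent on \(U\).
Hence there are \(b,c\in\R^3\) for which
\[
 f(x,y)=\sum_{i,j}\lambda_{ij}\,(c\cdot v_i(x))(b\cdot v_j(y))
\]
is not identically zero on \(U\times U\).
For scalar test functions \(\varphi,\psi\), formula \eqref{eq:Q} gives
\[
 \lambda\cdot Q(\varphi\,c\otimes c,\psi\,b\otimes b)
 =\int_U\int_U\varphi(x)\kappa(x,y)\psi(y)\,\mathrm dx\,\mathrm dy,
 \qquad
 \kappa(x,y)=f(x,y)\,c\cdot\mathcal G(x,y)b.
\]
Thus the functions \(\int\kappa(\cdot,y)\psi(y)\,\mathrm dy\) span a finite-dimensional subspace of \(L^1(U)\).
The map \(y\mapsto\kappa(\cdot,y)\) is continuous into \(L^1(U)\), so this subspace contains \(\kappa(\cdot,y)\) for every \(y\in U\).

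For \(y\) in a nonempty open set \(U'\), the function \(f(\cdot,y)\) is not identically zero.
Since \(U\) is connected, its germ at \(y\) is nonzero.
In the variable \(\xi=x-y\), the function \(\kappa(\cdot,y)\) differs by an analytic function from
\[
 \frac{f(y+\xi,y)\bigl((b\cdot c)|\xi|^2+(b\cdot\xi)(c\cdot\xi)\bigr)}{8\pi|\xi|^3}.
\]
The numerator is a nonzero analytic germ.
If the quotient extended analytically to \(\xi=0\), comparison of lowest-order terms would give \(|\xi|^3p_m=p_{m+3}\), with nonzero homogeneous polynomials of degrees \(m\) and \(m+3\).
The two sides have opposite parity, so this is impossible.

Consequently, for \(y\in U'\), the function \(\kappa(\cdot,y)\) is analytic in \(U\setminus\{y\}\) and has no analytic extension to \(y\).
Functions with distinct singular points are linearly independent, which contradicts finite dimensionality.
\end{proof}

The next step uses the group to exclude semidefiniteness.
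Symmetries serve a similar purpose in the theory of local controllability \cite{Sussmann}.

\begin{lemma}\label{lem:signs}
If \(\lambda\neq0\) is orthogonal to \(\cS^{\rm inv}\), then \(q_\lambda\) takes a positive value on every subspace of finite codimension in \(X\).
\end{lemma}

\begin{proof}
The Haar average of \(g\lambda\) is the projection of \(\lambda\) onto \(\cS^{\rm inv}\), hence zero.
So zero belongs to the convex hull of the compact orbit of \(\lambda\), and
\[
 \sum_{j=1}^mc_j\,g_j\lambda=0
\]
for some \(c_j>0\) and \(g_j\in\OO\).
After applying \(g_1^{-1}\), we may assume that \(g_1=I\).

Suppose that \(q_\lambda\leq0\) on a subspace \(X'\) of finite codimension.
By \eqref{eq:equivariance}, \(q_{g_j\lambda}\leq0\) on \(g_jX'\).
On \(\bigcap_jg_jX'\), the nonpositive functions \(c_jq_{g_j\lambda}\) have sum zero, so \(q_\lambda\) vanishes there.
This intersection has finite codimension, contrary to Lemma~\ref{lem:rank}.
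\end{proof}

\subsection{A regular point with invariant value}

Call \(H,H'\in X\) \emph{noninteracting} if \(Q(H,H')=0\).
Since \(\cS\) is finite dimensional, the controls that do not interact with a given finite set form a subspace of finite codimension.
The following lemma is an instance of the principle that quadratic maps of large index are surjective \cite[Chapter~20]{AgrachevSachkov}.
We prove it by the exchange argument of B\'ar\'any's colorful Carath\'eodory theorem \cite{Barany}.

\begin{lemma}\label{lem:onto}
Let \(W\subset\cS\) be a subspace orthogonal to \(\cS^{\rm inv}\), with orthogonal projection \(\pi_W\).
If \(X'\subset X\) has finite codimension, then \(H\mapsto\pi_WQ(H,H)\) maps \(X'\) onto \(W\).
\end{lemma}

\begin{proof}
Let \(d=\dim W\geq1\).
By Lemma~\ref{lem:signs} and compactness of the unit sphere of \(W\), every subspace of finite codimension contains a finite set \(\mathcal F\) such that
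\begin{equation}\label{eq:spanning}
 \max_{H\in\mathcal F}q_\lambda(H)>0
 \qquad\text{for all }\lambda\in W\setminus\{0\}.
\end{equation}
Choose such sets \(\mathcal F_1,\ldots,\mathcal F_d\subset X'\) successively, so that elements of different sets are noninteracting.

Fix \(w\in W\).
Among the finitely many choices of \(H_i\in\mathcal F_i\), take one that minimizes the distance from \(w\) to the convex cone generated by the vectors \(w_i=\pi_WQ(H_i,H_i)\).
Let \(w'=\sum t_iw_i\), with \(t_i\geq0\), be the nearest point of that cone.

Suppose that \(\lambda=w-w'\neq0\).
Minimality gives \(\lambda\cdot w_i=0\) whenever \(t_i>0\).
These vectors lie in a space of dimension \(d-1\).
By Carath\'eodory's theorem for cones, we may therefore assume that some \(t_j\) is zero.
Replace \(H_j\) by an element of \(\mathcal F_j\) with \(q_\lambda(H_j)>0\), using \eqref{eq:spanning}.
The new cone contains \(w'+tw_j\), which is closer to \(w\) than \(w'\) for small \(t>0\).
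This contradiction shows that \(w=w'\).
The control \(H=\sum\sqrt{t_i}\,H_i\) then satisfies \(\pi_WQ(H,H)=w\).
\end{proof}

\begin{proposition}\label{prop:model}
For every \(\eta>0\), there are \(z_*\in\cS^{\rm inv}\), \(\rho>0\), and a smooth map \(z\mapsto H_z\) from the ball \(\mathcal Z=\{z\in\cS:|z-z_*|\leq2\rho\}\) into a finite-dimensional subspace of \(X\) such that
\begin{equation}\label{eq:right-inverse}
 F(H_z)=z,\qquad \|H_z\|_{L^\infty}<\eta
 \qquad(z\in\mathcal Z).
\end{equation}
\end{proposition}

\begin{proof}
Consider the subspace of finite codimension
\[
 X_0=\{H\in X:L(H)=0,\ Q(I,H)=0\},
\]
and write \(q(H)=\pi_2Q(H,H)\).
On \(X_0\) we have \(F(H)=F(0)+q(H)\).

Let \(r=\dim\cS_2\).
There are pairwise noninteracting \(H_1,\ldots,H_r\in X_0\) for which \(q(H_1),\ldots,q(H_r)\) is a basis of \(\cS_2\).
Indeed, given \(H_1,\ldots,H_{j-1}\), take a nonzero \(\lambda\in\cS_2\) orthogonal to their images.
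Lemma~\ref{lem:rank} provides \(H_j\in X_0\) that does not interact with them and has \(\lambda\cdot q(H_j)\neq0\).

Since \(\cS_2\) is invariant, it is the orthogonal sum of \(\cS_2\cap\cS^{\rm inv}\) and \(W=\cS_2\cap(\cS^{\rm inv})^\perp\).
By Lemma~\ref{lem:onto}, there is \(H_0\in X_0\), not interacting with \(H_1,\ldots,H_r\), such that
\[
 \pi_Wq(H_0)=-\sum_{j=1}^r\pi_Wq(H_j).
\]
Put \(H_*=\tau(H_0+\cdots+H_r)\), with \(\tau>0\) so small that \(\|H_*\|_{L^\infty}<\eta\).
Then
\[
 z_*:=F(H_*)=F(0)+\tau^2\sum_{j=0}^rq(H_j)\in\cS^{\rm inv}.
\]
Moreover,
\[
 DF(H_*)H_j=2\tau q(H_j)\quad(1\leq j\leq r),
 \qquad
 \pi_1DF(H_*)=L.
\]
The first identity shows that the range of \(DF(H_*)\) contains \(\cS_2\), and the second that it projects onto \(\cS_1\).
Hence \(DF(H_*)\) is surjective.
Choose a subspace \(X_1\subset X\) that it maps isomorphically onto \(\cS\).
The inverse function theorem on \(H_*+X_1\) gives \eqref{eq:right-inverse}.
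\end{proof}

\section{Proofs of the realization results}
\label{sec:realization}

We first compute the resistance of a sphere surrounded by finitely many small ellipsoids.
We then connect them into one body and remove the remaining error by a fixed-point argument.

\subsection{Small ellipsoids around a sphere}

For \(M\in\Sym_3\) positive definite, Oberbeck's formula \cite{HappelBrenner,Oberbeck} states that the inverse of the translational resistance matrix of the ellipsoid \(M^{1/2}B\) is
\[
 \frac1{16\pi}\int_0^\infty\bigl(I+M(M+tI)^{-1}\bigr)\det(M+tI)^{-1/2}\,\mathrm dt.
\]
At \(M=I\) this equals \((6\pi)^{-1}I\), and its derivative there is the invertible map
\[
 Y\longmapsto\frac1{60\pi}\bigl(Y-2(\tr Y)I\bigr).
\]
Hence there is \(\eta>0\) and a smooth map \(A\mapsto M(A)\), defined for \(|A-6\pi I|\leq\eta\), such that \(M(6\pi I)=I\) and the ellipsoid \(E(A)=M(A)^{1/2}B\) satisfies
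\begin{equation}\label{eq:ellipsoid}
 R_{E(A)}(c,c')=c\cdot Ac'\qquad(c,c'\in\R^3).
\end{equation}
Fix a smooth function \(\theta\) equal to one on \(2B\) and zero outside \(3B\).
Decrease \(\eta\) so that \(E(A)\subset2B\) and
\begin{equation}\label{eq:local-diffeo}
 \phi_A(y)=y+\theta(y)\bigl(M(A)^{1/2}-I\bigr)y
\end{equation}
is a diffeomorphism of \(\R^3\).
It maps \(B\) onto \(E(A)\).

\begin{lemma}\label{lem:dilute}
Fix distinct points \(x_1,\ldots,x_N\in U\).
For \(|A_n-6\pi I|\leq\eta\) and small \(a>0\), let
\[
 K_n=x_n+aE(A_n),\qquad K=B\cup K_1\cup\cdots\cup K_N.
\]
For \(V\in\mathcal J\), put \(f_n=A_nv(x_n)\).
Then, as \(a\to0\), uniformly in the matrices \(A_n\),
\begin{equation}\label{eq:dilute}
 \begin{aligned}
 R_K(V,V)={}&R_B(V,V)+a\sum_nv(x_n)\cdot f_n\\
 &-a^2\Bigl(\sum_{m\neq n}f_m\cdot G(x_m-x_n)f_n
   -\sum_{m,n}f_m\cdot T_B(x_m,x_n)f_n\Bigr)+O(a^3).
 \end{aligned}
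\end{equation}
\end{lemma}

\begin{proof}
Choose \(d>0\) such that the balls \(B_0=(1+d)B\) and \(B_n=x_n+dB\) are pairwise disjoint.
Assume \(3a<d\) and write \(P_n=P_{K_n}\).
If \(Z\) is smooth and solenoidal on \(B_n\), then
\[
 Z(x_n+ay)=Z(x_n)+a\,DZ(x_n)y+O\bigl(a^2\|Z\|_{C^2(B_n)}\bigr)
 \quad\text{in }C^2(3B).
\]
Since \(E(A_n)\) is centrally symmetric, constant and linear fields are orthogonal for its resistance form.
Scaling, \eqref{eq:local-bound}, and \eqref{eq:ellipsoid} therefore give
\begin{equation}\label{eq:one-particle}
 \langle P_nZ,P_nZ'\rangle
 =aZ(x_n)\cdot A_nZ'(x_n)
 +O\bigl(a^3\|Z\|_{C^2(B_n)}\|Z'\|_{C^2(B_n)}\bigr).
\end{equation}
Apply this to \(G_xc\) and its derivatives in \(x\), and use \eqref{eq:reproducing}.
For \(m\in\{0,\ldots,N\}\) different from \(n\), we obtain
\begin{align}
 \|u\|_{C^2(B_m)}&\leq Ca^{1/2}\|u\|\qquad(u\in N_{K_n}),
 \label{eq:far-bound}\\
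 P_nv&=aG_{x_n}f_n+O(a^3)\qquad\text{in }C^2(B_m).
 \label{eq:far-field}
\end{align}
Combining \eqref{eq:far-bound} with \eqref{eq:one-particle} and \eqref{eq:local-bound} yields
\begin{equation}\label{eq:angles}
 \|P_mP_n\|\leq Ca\quad(m\neq n,\ m,n\geq1),
 \qquad
 \|P_BP_n\|\leq Ca^{1/2}.
\end{equation}

On the Hilbert sum \(\bigoplus_nN_{K_n}\), define \(J\mathbf u=(I-P_B)\sum_nu_n\).
Then \(J^*J=I+\mathcal E\), where
\[
 \langle\mathcal E\mathbf u,\mathbf u\rangle
 =\sum_{m\neq n}\langle u_m,u_n\rangle-\Bigl\|P_B\sum_nu_n\Bigr\|^2 .
\]
By \eqref{eq:angles}, \(\|\mathcal E\|\leq Ca\), so \(J\) is injective with closed range for small \(a\).
By \eqref{eq:density}, \(D_K=D_B\cap\bigcap_nD_{K_n}\).
Hence \(N_K\) is the orthogonal sum of \(N_B\) and the range of \(J\), and
\[
 P_K=P_B+J(I+\mathcal E)^{-1}J^*.
\]
If \(\widetilde V\in D\) equals \(V\) on a large ball, then \(\mathbf b:=J^*\widetilde V=(P_nv)_n\) and \(\|\mathbf b\|^2\leq Ca\).
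Thus
\[
 R_K(V,V)=R_B(V,V)+\|\mathbf b\|^2-\langle\mathcal E\mathbf b,\mathbf b\rangle+O(a^3).
\]
Finally, \eqref{eq:one-particle}, \eqref{eq:far-field}, and \eqref{eq:T} give
\begin{align*}
 \|P_nv\|^2&=av(x_n)\cdot f_n+O(a^3),\\
 \langle P_mv,P_nv\rangle=\langle P_mv,P_m(P_nv)\rangle
 &=a^2f_m\cdot G(x_m-x_n)f_n+O(a^4)\qquad(m\neq n),\\
 \langle P_BP_mv,P_BP_nv\rangle&=a^2f_m\cdot T_B(x_m,x_n)f_n+O(a^4).
\end{align*}
Substitution proves \eqref{eq:dilute}.
\end{proof}

\subsection{Connection, smoothing, and exact correction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take \(z_*,\rho,\mathcal Z,H_z\) from Proposition~\ref{prop:model}, with \(\eta\) as above, and put \(A_z=6\pi I+H_z\).
All limits in this proof are uniform for \(z\in\mathcal Z\).

We begin by discretizing the shell.
For small \(h>0\), let \(x_1,\ldots,x_N\) be the points of \(h\mathbb Z^3\cap U\); they span \(\R^3\).
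Define
\[
 K_z^0=B\cup\bigcup_n\bigl(x_n+aE(A_z(x_n))\bigr),
 \qquad s=ah^{-3}.
\]
For fixed \(h\), Lemma~\ref{lem:dilute} reads
\begin{equation}\label{eq:discrete}
 R_{K_z^0}^{(k)}=R_B^{(k)}+sL_h(z)-s^2Q_h(z)+O_h(s^3).
\end{equation}
Here \(L_h(z)\) is \(h^3\) times the first sum in \eqref{eq:dilute}, and \(Q_h(z)\) is \(h^6\) times the expression in parentheses.
These are Riemann sums for \eqref{eq:L} and \eqref{eq:Q}.
The pairs at distance less than \(t\) contribute at most \(Ct^2\) to the Stokeslet part of the sum and of the integral, uniformly in \(h\).
Consequently,
\[
 L_h(z)\to L(A_z),\qquad Q_h(z)\to Q(A_z,A_z)
 \qquad(h\to0).
\]
Moreover, \(L_h(z)\) is a sum of point forms \eqref{eq:point-forms}, so \(\pi_2L_h(z)=0\) exactly.
Introduce the affine bijection
\[
 \Lambda_s:\cS\to\cS,\qquad
 \Lambda_s(R)=s^{-1}\pi_1\bigl(R-R_B^{(k)}\bigr)-s^{-2}\pi_2\bigl(R-R_B^{(k)}\bigr).
\]
Then \eqref{eq:discrete} gives
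\[
 \Lambda_s\bigl(R_{K_z^0}^{(k)}\bigr)=L_h(z)+\pi_2Q_h(z)+O_h(s).
\]
As \(h\to0\), the first two terms on the right tend to \(F(H_z)=z\).
Fix \(h\) small and then \(a\) small, so that
\begin{equation}\label{eq:first-approximation}
 \bigl|\Lambda_s\bigl(R_{K_z^0}^{(k)}\bigr)-z\bigr|\leq\rho/2
 \qquad(z\in\mathcal Z).
\end{equation}
We also require that \(a<1/4\) and that the balls \(x_n+3aB\) be disjoint and lie in \(\{1<|x|<1+\varepsilon\}\).
The numbers \(h,a,s\) remain fixed from now on.

Next we connect the components.
Let \(\Phi_z\) be the identity outside the balls \(x_n+3aB\), and set
\[
 \Phi_z(x_n+ay)=x_n+a\phi_{A_z(x_n)}(y)\qquad(|y|\leq3),
\]
with \(\phi_A\) from \eqref{eq:local-diffeo}.
This is a smooth family of diffeomorphisms.
Join \(B\) to \(x_1+aB\), and each \(x_n+aB\) to \(x_{n+1}+aB\), by disjoint smooth embedded arcs in \(\{|x|<1+\varepsilon\}\).
Choose the arcs to meet these balls only at their endpoints, and there orthogonally.
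Let \(\Sigma\) be the union of the balls and arcs.
By Lemma~\ref{lem:stability}(b),
\[
 R_{\Phi_z(\Sigma)}^{(k)}=R_{K_z^0}^{(k)}.
\]
Enlarging the balls, thickening the arcs, and rounding the corners produces compact neighborhoods \(\Sigma_j\subset\{|x|<1+\varepsilon\}\) that decrease to \(\Sigma\).
Each is a boundary connected sum of balls, hence a body.
By Lemma~\ref{lem:stability}(a) and (c), the continuous functions \(z\mapsto R_{\Phi_z(\Sigma_j)}(V,V)\) decrease to a continuous limit.
Dini's theorem and polarization give
\begin{equation}\label{eq:smoothing}
 R_{\Phi_z(\Sigma_j)}^{(k)}\longrightarrow R_{K_z^0}^{(k)}
 \qquad\text{uniformly on }\mathcal Z.
\end{equation}

For each \(j\), choose a diffeomorphism \(\iota_j:B\to\Sigma_j\).
Approximate \((z,y)\mapsto\Phi_z(\iota_j(y))\) in \(C^2(\mathcal Z\times B)\) by a polynomial map \(p_j\), and put \(K_{z,j}=p_j(z,B)\).
Extending the error from \(\Sigma_j\) to \(\R^3\) by a fixed bounded extension operator, we can write \(p_j(z,\cdot)=\Phi'_{z,j}\circ\iota_j\).
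Here \(\Phi'_{z,j}\) is a continuous family of diffeomorphisms, equal to the identity outside a fixed ball and as close to \(\Phi_z\) in \(C^2\) as we wish.
For sufficiently accurate approximations, the bodies \(K_{z,j}\) satisfy (a) and (c) and converge to \(\Phi_z(\Sigma)\) in the Hausdorff distance.
By Lemma~\ref{lem:stability}(c), their resistance forms are continuous in \(z\) and have the uniform limit \eqref{eq:smoothing}.

We claim that (b) holds for all \(z\) when \(j\) is large.
Otherwise, along a subsequence, \(K_{z_j,j}\) has a nontrivial symmetry and \(z_j\to z\).
Such a symmetry fixes the centroid, so its linear part is not the identity.
After replacing it by a power, we may assume that its linear part is at distance at least one from the identity in operator norm.
A limit of these isometries is a nontrivial symmetry of \(\Phi_z(\Sigma)\).
It preserves \(B\), the closure of the largest component of the interior, and hence preserves each ellipsoid along the chain.
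It therefore fixes \(0,x_1,\ldots,x_N\) and is the identity, a contradiction.

Fix \(j\) so large that (b) holds and, by \eqref{eq:first-approximation}, the continuous map
\[
 \Theta(z)=\Lambda_s\bigl(R_{K_{z,j}}^{(k)}\bigr)
\]
satisfies \(|\Theta(z)-z|\leq\rho\) on \(\mathcal Z\).
If \(|w-z_*|\leq\rho\), then \(z\mapsto w+z-\Theta(z)\) maps \(\mathcal Z\) into itself.
Brouwer's theorem gives \(z\in\mathcal Z\) with \(\Theta(z)=w\), that is,
\[
 R_{K_{z,j}}^{(k)}=\Lambda_s^{-1}(w).
\]
These forms fill a neighborhood of
\[
 R_*=\Lambda_s^{-1}(z_*)=R_B^{(k)}+s\pi_1z_*-s^2\pi_2z_* .
\]
All three terms belong to \(\cS^{\rm inv}\), which proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Define \((\mathcal D_\ell S)(V,V')=\ell S(V(\ell\,\cdot),V'(\ell\,\cdot))\).
This map commutes with \(\OO\), and it multiplies the block of homogeneous degrees \((i,j)\) by \(\ell^{1+i+j}\).
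Hence \(|\mathcal D_\ell^{-1}S|<\rho_*\) for large \(\ell\).
Let \(K'\) realize \(R_*+\mathcal D_\ell^{-1}S\) as in Theorem~\ref{thm:main}.
By \eqref{eq:covariance}, the body \(K=\ell K'\) has resistance form \(\mathcal D_\ell R_*+S\).
The first term is invariant, so the sum has the same stabilizer as \(S\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:helicoid}]
Apply Theorem~\ref{thm:main} to \(R_*+\delta S_0\), where \(0<|\delta|\,|S_0|<\rho_*\).
Since \(gS_0=(\det g)S_0\), the stabilizer of this form is \(\SO\).
The element \(-I\) reverses constant fields and fixes linear fields, so \(R_*(c,\omega\times x)=0\).
The coupling is therefore \(\delta\,c\cdot\omega\).
\end{proof}

\section{General ambient flows}
\label{sec:ambient}

Both remaining statements follow by applying the resistance form to Taylor expansions of Stokeslets.

\begin{proof}[Proof of Theorem~\ref{thm:ambient}]
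Put \(V'=G_xc\).
By \eqref{eq:reproducing} and \eqref{eq:covariance},
\[
 c\cdot u_{\ell,g}(x)=-\ell R_{gK}\bigl(V(\ell\,\cdot),V'(\ell\,\cdot)\bigr).
\]
Let \(V_\ell,V'_\ell\in\mathcal J\) be the Taylor polynomials of degree \(k\) of the two arguments.
The remainders are \(O(\ell^{k+1})\) in \(C^2\) on a fixed ball containing every \(gK\) in its interior.
Hence \eqref{eq:local-bound} and \eqref{eq:helicoid} give
\[
 c\cdot u_{\ell,g}(x)
 =-\ell R_*(V_\ell,V'_\ell)-(\det g)\,\delta\ell S_0(V_\ell,V'_\ell)+O(\ell^{k+2}).
\]
The first term is independent of \(g\), and \(S_0(V_\ell,V'_\ell)=\ell S_0(V,V')\) by \eqref{eq:S0}.
Subtracting the case \(g=I\) proves \eqref{eq:ambient}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
Let \(K,K'\) have the same resistance forms of all orders.
For large \(|x|\), the Taylor polynomials of \(G_xc\) at the origin converge in \(C^2\) on a ball containing both bodies in its interior.
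By \eqref{eq:local-bound}, \(T_K(x,y)=T_{K'}(x,y)\) for large \(|x|\) and \(|y|\).
Analytic continuation in each variable extends this identity to \(\mathcal O\times\mathcal O\), where \(\mathcal O\) is the unbounded component of \(\R^3\setminus(K\cup K')\).

Suppose that \(K\neq K'\).
Since both complements are connected, \(\partial\mathcal O\) is not contained in \(K\cap K'\).
After exchanging the bodies if necessary, there is \(x_0\in\partial\mathcal O\cap(K\setminus K')\).
As \(x\to x_0\) in \(\mathcal O\), the matrix \(T_{K'}(x,x)\) stays bounded.
On the other hand, \(P_KG_xc=G_xc\) in \(K\), so Fatou's lemma gives
\[
 \tr T_K(x,x)\geq\int_K|\nabla G(y-x)|^2\,\mathrm dy\longrightarrow\infty,
\]
because \(|\nabla G|^2\) is a positive multiple of \(|\cdot|^{-4}\).
This contradiction proves \(K=K'\).

If all the forms \(R_K^{(k)}\) are \(\SO\)-invariant, then \(gK=K\) for every \(g\in\SO\) by \eqref{eq:covariance}.
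Thus \(K\) is a centered ball, and its translation--rotation coupling is zero.
\end{proof}

\end{document}
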